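\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\lam}{\bm{\lambda}}
\newcommand{\x}{\bm{x}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Random Diophantine inequalities on curves and surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study additive Diophantine inequalities of degree $k$ whose coefficients are confined to a non-degenerate analytic manifold. At almost every point of a surface, $k+1$ variables give at least the expected number of solutions, for essentially the full range of widths, and the transversal solutions satisfy the expected asymptotic formula. At almost every point of a curve, $2k+1$ variables give the expected lower bound for all targets at once. The results of Br\"udern and Dietmann and of Sun, Wang and Zhao, in the same numbers of variables, require all the coefficients to be independent.
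\end{abstract}

\maketitle

\section{Introduction}

Let $s>k\ge 2$ be integers, and let
\[
F_{\lam}(\x)=\lambda_1x_1^k+\cdots+\lambda_sx_s^k
\]
have nonzero real coefficients. Suppose that $F_{\lam}$ is indefinite and not proportional to a rational form. A question going back to Davenport and Heilbronn \cite{DH} is how many variables are needed for $F_{\lam}$ to take arbitrarily small values at nonzero integer points. Comparing the number of points with the size of the values suggests that $k+1$ are enough. This is known only for $k=2$, by the theorem of Margulis \cite{Ma}.

Let $I$ be one of the intervals $[-1,1]$ and $[0,1]$, fixed throughout. We put
\begin{align*}
N_{\lam}(P;\tau,\xi)&=\#\{\x\in\Z^s\cap PI^s:\ |F_{\lam}(\x)-\xi|<\tau\},\\
J(\lam,y)&=\int_{\R}e(-\alpha y)\prod_{i=1}^s\Big(\int_Ie(\alpha\lambda_iv^k)\,dv\Big)d\alpha,
\end{align*}
and we omit $\xi$ or $y$ when it is zero. The function $J(\lam,\cdot)$ is the density of the values of $F_{\lam}$ on $I^s$. It is positive at $y$ if $F_{\lam}=y$ has a nonsingular solution in the interior of $I^s$. One expects that
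\begin{equation}\label{expected}
N_{\lam}(P;\tau)\sim 2\tau J(\lam)P^{s-k}.
\end{equation}
For fixed $\tau$, Freeman \cite{Fr} proved this when $s>2^k$, and Wooley \cite{Wo} obtained a lower bound of the right order with $(1+o(1))k\log k$ variables. In Waring's problem the number of variables has recently been made linear in $k$ \cite{CD}, and about $6.2k$ now suffice for large $k$ \cite{DW}.

Br\"udern and Dietmann \cite{BD} proved \eqref{expected} for almost all $\lam\in\R^s$ when $s>2k$. The conjectured number of variables was reached in \cite{SWZ}.

\begin{theorem}[Sun, Wang and Zhao]\label{thmSWZ}
Let $s>k\ge2$ and $I=[-1,1]$. For almost all $\lam\in\R^s$ for which $F_{\lam}$ is indefinite, one has, uniformly for $0<\tau\le1$,
\[
N_{\lam}(P;\tau)=2\tau J(\lam)P^{s-k}+O\big(P^{s-k-\frac1{20k}}\big).
\]
\end{theorem}

This theorem uses $s$ random parameters, whereas the conjecture allows none. It says nothing about a family of positive codimension, such as $x_1^k+tx_2^k+\cdots+t^{s-1}x_s^k$. For linear forms, the passage to such families is the subject of Mahler's problem and of the work of Sprind\v{z}uk \cite{Sp} and of Kleinbock and Margulis \cite{KM}. Those methods use the group structure of $\Z^s$, which the vectors of $k$-th powers lack. For ternary additive forms, families with one random coefficient were studied by Bourgain \cite{Bo} and Schindler \cite{Sc}.

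We show that two parameters suffice in $k+1$ variables, and that one suffices in $2k+1$ variables.

Let $U\subseteq\R^d$ be connected and open, and let $\lam:U\to\R^s$ be real analytic. We call $\lam$ \emph{non-degenerate} if its components are linearly independent over $\R$. Its \emph{projective dimension} is one less than the largest rank of $\lam,\partial_1\lam,\dots,\partial_d\lam$ on $U$. Given a small $\gamma>0$, we call $\x$ \emph{transversal} at $t$ if
\[
|\nabla_tF_{\lam(t)}(\x)|>|\x|_\infty^{k-\gamma}.
\]
This excludes only a thin neighbourhood of the cone on which the gradient vanishes. Let $N_t^*(P;\tau)$ be the number of transversal vectors counted by $N_{\lam(t)}(P;\tau)$. We call $t$ \emph{regular} if $F_{\lam(t)}$ and $\nabla_tF_{\lam(t)}$ have no common zero in $I^s\setminus\{0\}$.

\begin{theorem}\label{thmS}
Let $s>k\ge2$ and $\eps>0$. There are $\gamma,\delta>0$, depending only on $k,s,\eps$, with the following property. Let $\lam$ be non-degenerate and of projective dimension at least two. Then for almost all $t\in U$ there is a number $P_0$ such that
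\begin{equation}\label{mainS}
\big|N^*_t(P;\tau)-2\tau J(\lam(t))P^{s-k}\big|<\tau P^{s-k-\delta}
\end{equation}
whenever $P\ge P_0$ and $P^{k-s+\eps}\le\tau\le1$. In particular,
\[
N_{\lam(t)}(P;\tau)>2\tau J(\lam(t))P^{s-k}-\tau P^{s-k-\delta}.
\]
For almost all regular $t$, the formula \eqref{mainS} also holds with $N_{\lam(t)}$ in place of $N_t^*$.
\end{theorem}

Thus almost every indefinite form on a non-degenerate surface satisfies
\[
\min_{0<|\x|_\infty\le P}|F_{\lam(t)}(\x)|<P^{k-s+\eps}\qquad(P\ge P_0).
\]
By the Borel--Cantelli lemma, the exponent $k-s$ is best possible at almost every regular $t$.

When $\lam(t)=t$, every point is regular, and we recover Theorem \ref{thmSWZ} apart from the size of the saving. If $k$ is even or $I=[0,1]$, then $t$ is regular as soon as the span of $\lam,\partial_1\lam,\dots,\partial_d\lam$ at $t$ contains a vector with positive entries. In these cases, for example, the full asymptotic formula holds for
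\[
x_1^k+t_1x_2^k+\cdots+t_1^{k-1}x_k^k-t_2x_{k+1}^k
\]
for almost all $t_1,t_2>0$.

Non-degeneracy cannot be dropped. Let $k$ be even, $s\ge k+3$ and $\lam(t)=(-t_1,-t_2,1,\dots,1)$. The points $t\in[1,2]^2$ admitting a nonzero solution have measure $O(\tau P^2)$, which tends to zero at the lower end of the range for $\tau$.

Our second result applies to curves.

\begin{theorem}\label{thmC}
Let $s>k\ge2$. There is $\delta=\delta(k,s)>0$ with the following property. Let $\lam$ be non-degenerate, with any $d\ge1$. Then for almost all $t\in U$ there is a number $P_0$ such that the following hold for $P\ge P_0$ and $P^{-\delta}\le\tau\le1$.
\begin{enumerate}
\item[(i)] One has
\[
\int_{\R}\big|N_{\lam(t)}(P;\tau,\xi)-2\tau J(\lam(t),\xi P^{-k})P^{s-k}\big|\,d\xi<\tau P^{s-\delta}.
\]
\item[(ii)] If $s>2k$, then for every real $\xi$ one has
\[
N_{\lam(t)}(P;\tau,\xi)>2\tau J(\lam(t),\xi P^{-k})P^{s-k}-\tau P^{s-k-\delta}.
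\]
If in addition $t$ is regular, then \eqref{mainS} holds with $N_{\lam(t)}$ in place of $N^*_t$.
\end{enumerate}
\end{theorem}

Part (i) bounds the set of exceptional targets, a problem studied for individual forms by Parsell and Wooley \cite{PW}. Part (ii) shows, for instance, that for almost all $t>0$ the gaps between the values of $x_0^k+tx_1^k+\cdots+t^{2k}x_{2k}^k$ near a large number $\xi$ are $O(\xi^{-\delta/k})$. The lower bound in Theorem \ref{thmS} also holds for primes.

\begin{theorem}\label{thmP}
Let $I=[0,1]$, and let $s,k,\eps,\lam$ be as in Theorem \ref{thmS}. For almost all $t\in U$, the number of solutions of $|F_{\lam(t)}(p_1,\dots,p_s)|<\tau$ in primes $p_i\le P$ is at least
\[
\big(2J(\lam(t))-o(1)\big)\tau P^{s-k}(\log P)^{-s}
\]
as $P\to\infty$, uniformly for $P^{k-s+\eps}\le\tau\le1$.
\end{theorem}

Two questions are left open. We have no upper bound for the non-transversal solutions at points which are not regular, and for a prescribed target on a curve we do not reach $k+1$ variables.

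We now describe the proof. Each $\x$ determines a thin strip $|F_{\lam(t)}(\x)|<\tau$ in the parameter space. When the coefficients are independent the strips are flat, and a second moment can be computed, as in \cite{SWZ}. On a surface they are curved and may be tangent to high order, and we do not know how to count such tangencies among $k$-th powers.

We therefore work in $L^1$ and argue by duality. Let $g$ be the indicator function of the set of parameters with too few solutions. If this set is large, then for many $\x$ the average of $g$ over the strip changes when its width is doubled from some value $1/R$. Decoupling shows that, for \emph{any} bounded $g$, only $R^{1+\eps}$ curves that are distinct at scale $1/R$ can behave in this way. On the other hand, a general hyperplane section of the surface determines the hyperplane, and so our curves are too well spaced to fall into so few classes. No Weyl sums are needed.

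The use of decoupling for families of curves originates with Wolff \cite{Wf}. Lemma \ref{smoothing} below is a local smoothing estimate of the kind proved by Gan, Guo and Wang \cite{GGW} and by Chen, Guo and Yang \cite{CGY}. We claim no novelty for it, and include a short proof of the form we need, by the iteration of Pramanik and Seeger \cite{PS}. The reduction to polynomial curves of high degree appears in work of Zahl \cite{Za}. Theorem \ref{thmC}(i) is a discrete counterpart of the projection theorems of Harris \cite{Ha} and of Jeon and Oh \cite{JO}. Restricted projections were applied to quadratic forms, through homogeneous dynamics, in \cite{LMWY}. The separation of solutions by the size of the gradient is familiar from \cite{BKM}.

Section \ref{sec:notation} fixes notation and states the estimates at the coarse and the fine scales. These are proved in Sections \ref{sec:coarse} and \ref{sec:fine}. Theorems \ref{thmS} and \ref{thmP} are deduced in Section \ref{sec:S}, and Theorem \ref{thmC} in Section \ref{sec:C}.

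\section{Notation}\label{sec:notation}

We write $e(\alpha)=e^{2\pi i\alpha}$ and $a_+=\max(a,0)$. The number $P$ is large, and we may suppose that $0<\eps\le1/8$. Implicit constants may depend on all fixed data, but not on $P$, $\tau$, $\xi$, or the point $t$ in a fixed compact set. The letter $c$ denotes a small positive exponent which may change from line to line and does not depend on $\lam$. We put
\[
\chi_r=\frac1{2r}\mathbf 1_{(-r,r)},\qquad r_0=P^{-1/3},\qquad \sigma=P^{-\eps/(4ks)}.
\]

For an analytic map $\Lambda$ from an open subset of $\R^d$ to $\R^n$, and $u\in\R^n$, let $\varphi_u(t)=\Lambda(t)\cdot u$. When $d\ge2$ and $n\ge3$, define
\[
X_u=(\partial_2\varphi_u)\partial_1-(\partial_1\varphi_u)\partial_2,\qquad
G(t,u)=\partial_2\varphi_u\cdot\big|\Lambda\wedge X_u\Lambda\wedge\cdots\wedge X_u^{n-2}\Lambda\big|^2.
\]
Then $G$ is analytic in $t$, and is a form in $u$ of degree at most $n^2$. Suppose that $t_3,\dots,t_d$ are fixed and that $\varphi_u$ vanishes on a graph $t_2=f(t_1)$. Along this graph $X_u$ acts as $(\partial_2\varphi_u)\,d/dt_1$. So, with $\Gamma(\theta)=\Lambda(\theta,f(\theta))$, we have there
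\begin{equation}\label{Gcurve}
|G|=|\partial_2\varphi_u|^{(n-1)(n-2)+1}\,\big|\Gamma\wedge\Gamma'\wedge\cdots\wedge\Gamma^{(n-2)}\big|^2.
\end{equation}
For a finitely supported positive measure $\mu$ on $[-1,1]^n$, put
\[
\cD_r^\rho(t)=\int_{|G(t,u)|\ge\rho}\chi_r(\varphi_u(t))\,d\mu(u).
\]
Unless stated otherwise, we take $\Lambda=\lam$ and
\begin{equation}\label{mu}
\mu=P^{-s}\sum_{\substack{\x\in\Z^s\cap PI^s\\ |x_1|,\dots,|x_s|\ge\sigma P}}\delta_{u(\x)},\qquad u(\x)=P^{-k}(x_1^k,\dots,x_s^k).
\end{equation}

The first lemma chooses suitable coordinates.

\begin{lemma}\label{prep}
Let $\lam$ be non-degenerate. After a volume preserving polynomial change of the parameters, there is a relatively closed null set $Z\subset U$ such that every $t\in U\setminus Z$ has the following properties.
\begin{enumerate}
\item[(a)] For each nonempty $S\subseteq\{1,\dots,s\}$, the Wronskian of $(\lambda_i)_{i\in S}$ with respect to $t_1$ is nonzero at $t$. In particular, no $\lambda_i(t)$ is zero.
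\item[(b)] If the projective dimension is at least two, then $G(t,\cdot)$ does not vanish identically on the hyperplane $\lam(t)^\perp$.
\end{enumerate}
\end{lemma}

We use these coordinates, and work on a fixed compact box $K\subset U\setminus Z$. On $K$ the change of parameters alters the length of a gradient by a bounded factor, which will be harmless. At the coarse scale $r_0$, solutions can be counted by volume.

\begin{lemma}\label{coarse}
Suppose that the projective dimension is at least two. Let $\rho=P^{-\gamma/2}$ with $0<\gamma\le1/(100k)$. Then, for $t\in K$ and some $c=c(k,s,\eps,\gamma)>0$,
\[
\cD_{r_0}^{2\rho}(t)\ge J(\lam(t))-O(P^{-c}).
\]
\end{lemma}

The main estimate carries this down to fine scales. It concerns general $\Lambda$ and $\mu$.

\begin{lemma}\label{fine}
Let $d\ge2$, $n\ge3$, $0<\eta\le1$ and $A\ge1$. There is $c_0=c_0(n,\eta,A)>0$ with the following property. Let $\Lambda$ be analytic near a compact box $K\subset\R^d$, and let $P^{-A}\le r\le r_0$. Suppose that $\mu$ has mass $O(1)$ and that
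\begin{equation}\label{spacing}
(\mu\times\mu)\{(u,u'):\ \dist(u',\R u)\le w\}\le wP^{-\eta}\qquad(r\le w\le P^{-1/8}).
\end{equation}
If $\rho=P^{-c}$ with a fixed $c\in(0,c_0]$, then
\[
\int_K\big(\cD_{r_0}^{2\rho}(t)-\cD_r^\rho(t)\big)_+dt\ll\rho .
\]
\end{lemma}

\section{The coarse scale estimate}\label{sec:coarse}

Part (a) of Lemma \ref{prep} is a form of Sprind\v{z}uk's fibering lemma \cite{Sp}. Part (b) is a local analytic version of the classical fact that a general hyperplane section of a non-degenerate variety spans the hyperplane.

\begin{proof}[Proof of Lemma \ref{prep}]
We may assume that $0\in U$. Order the monomials in $t$ lexicographically, with $t_d$ most significant. The span of the $\lambda_i$ has a basis whose Taylor series at $0$ have distinct least monomials. Let the integer $M$ exceed all the exponents in these monomials. The substitution $t_j=t_1^{M^{j-1}}$ turns this basis into functions with distinct finite orders of vanishing. Hence, after replacing $t_j$ by $t_j+t_1^{M^{j-1}}$ for $j\ge2$, the $\lambda_i$ are linearly independent on the $t_1$-axis near $0$. As they are analytic, none of the Wronskians in (a) vanishes identically. This proves (a).

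For (b), define
\begin{equation}\label{H}
H_t(u_2,\dots,u_s)=G\Big(t,\Big(-\sum_{i\ge2}\lambda_i(t)u_i,\ \lambda_1(t)u_2,\dots,\lambda_1(t)u_s\Big)\Big).
\end{equation}
Its coefficients are analytic on $U$. So it suffices to find one pair $(t,u)$ with $\lambda_1(t)\ne0$, $\varphi_u(t)=0$ and $G(t,u)\ne0$.

Choose a point $t^0$ satisfying (a) at which $\lam,\partial_1\lam,\dots,\partial_d\lam$ have rank at least three. After renumbering $t_2,\dots,t_d$, the vectors $\lam,\partial_1\lam,\partial_2\lam$ are independent there. We freeze $t_3,\dots,t_d$ and work near $t^0$. Choose $u^0\perp\lam(t^0)$ with $\partial_2\varphi_{u^0}(t^0)\ne0$. Near $(t^0,u^0)$, the equation $\varphi_u(t)=0$ defines a hypersurface $\Sigma$ of the form $t_2=f(t_1,u)$, where $t_1$ runs over an interval and $u$ over a ball $B$. Put $\Gamma(\theta,u)=\lam(\theta,f(\theta,u))$. The vectors $\Gamma$ and $\partial_\theta\Gamma$ are independent.

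We claim the following. \emph{Let $v:B\to\R^s$ be analytic and not identically zero, and suppose that $v(u)\cdot\lam(t)$ vanishes on $\Sigma$. Then $v(u)\cdot\lam(t)=h(t,u)\varphi_u(t)$, where the restriction of $h$ to $\Sigma$ depends only on $u$ and is not identically zero.}

By (a), the function $v(u)\cdot\lam(t)$ is not identically zero. Near $\Sigma$ it therefore equals $h\varphi_u^m$, where $m\ge1$, the function $h$ is analytic, and its restriction $h_0(\theta,u)$ to $\Sigma$ is not identically zero. Differentiating with respect to $u$ in directions $w_1,\dots,w_m$, and restricting to $\Sigma$, gives
\begin{equation}\label{product}
(\partial_{w_1}\cdots\partial_{w_m}v)\cdot\Gamma=m!\,h_0\prod_{j=1}^m(w_j\cdot\Gamma).
\end{equation}
Fix $(\theta_0,u)$ with $h_0(\theta_0,u)\ne0$, and let $\mathcal L$ be the span of the coordinates of $\Gamma(\cdot,u)$. Choose a nonzero $l\in\mathcal L$ whose order of vanishing $a$ at $\theta_0$ is as large as possible. Since $\dim\mathcal L\ge2$, we have $a\ge1$. By \eqref{product}, the function $h_0l^m$ lies in $\mathcal L$, so $ma\le a$ and $m=1$. Now $(h_0-h_0(\theta_0,u))l$ lies in $\mathcal L$ and vanishes to order greater than $a$. It is therefore zero, and $h_0(\cdot,u)$ is constant. This proves the claim.

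Suppose now that $G$ vanishes on $\Sigma$. By \eqref{Gcurve} and the Wronskian criterion, each curve $\Gamma(\cdot,u)$ spans a space of dimension at most $s-2$. Replace $B$ by a small ball about a point where this dimension is largest. The span then has a basis $\Gamma(\theta_i,u)$ with fixed $\theta_i$, and so depends analytically on $u$. Shrinking $B$ again, we find an analytic $v(u)$ which is orthogonal to the span and not parallel to $u$. Let $h_0(u)$ be the function supplied by the claim. Then $v(u)-h_0(u)u$ also satisfies the hypotheses of the claim, but its associated function on $\Sigma$ is zero. This contradiction proves (b).
\end{proof}

For $S\subseteq\{1,\dots,s\}$ with $m\ge1$ elements and $t\in K$, let $\nu_S$ be the image of Lebesgue measure on $I^m$ under $\sum_{i\in S}\lambda_i(t)y_i^k$. We identify $\nu_S$ with its density. For measurable $E\subset\R$ and $h\in\R$, we have
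\begin{equation}\label{nu}
\nu_S(E)\ll|E|^{1/k},\qquad\|\nu_S(\cdot+h)-\nu_S\|_1\ll|h|^{1/k}.
\end{equation}
These bounds are immediate for $m=1$, and they persist under convolution. Moreover $\widehat{\nu_S}(\alpha)\ll(1+|\alpha|)^{-m/k}$. Hence
\begin{equation}\label{holder}
\nu_S(y)\ll1,\qquad \nu_S(y+h)-\nu_S(y)\ll|h|^{1/(2k)}\qquad(m>k).
\end{equation}
When $m=s$, we have $\nu_S=J(\lam(t),\cdot)$.

\begin{proof}[Proof of Lemma \ref{coarse}]
Let $C$ be a large constant. By \eqref{holder}, the set of $y\in I^s$ with $|F_{\lam(t)}(y)|<r_0-CP^{-2/5}$ has volume $2r_0(J(\lam(t))+O(P^{-c}))$. We remove two subsets from it.

Put $\sigma_1=\sigma+\rho^{1/(2ks^3)}$. By Fourier inversion, the points with some $|y_i|<2\sigma_1$ have volume
\[
\ll r_0\int_{\R}\min\big(\sigma_1,(1+|\alpha|)^{-1/k}\big)(1+|\alpha|)^{-(s-1)/k}d\alpha\ll r_0\sigma_1^{1/2}.
\]
On the remaining set put $u_i=y_i^k$, so that $dy\ll\sigma_1^{-ks}du$. Given $u_2,\dots,u_s$, the variable $u_1$ lies within $O(r_0)$ of the value for which $\varphi_u(t)=0$. Thus $|G(t,u)|<3\rho$ implies $H_t(u_2,\dots,u_s)\ll\rho$. By Lemma \ref{prep}(b), the largest coefficient of the polynomial \eqref{H} has modulus $\gg1$ on $K$. The Remez inequality \cite{BG} now shows that the points with $|G(t,u)|<3\rho$ have volume
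\[
\ll\sigma_1^{-ks}r_0\rho^{1/s^2}\le r_0\rho^{1/(2s^2)}.
\]

The set $Y$ that is left has volume $2r_0(J(\lam(t))+O(P^{-c}))$. Tile $I^s$ by cubes of side $1/\lceil P^{2/5}\rceil$. If $\x/P$ lies in a cube which meets $Y$, then $\x$ is counted in $\cD_{r_0}^{2\rho}(t)$. The number of points $\x/P$ inside a cube is $P^s(1+O(P^{-3/5}))$ times its volume, and the lemma follows.
\end{proof}

Upper bounds will come from the following first moment, which is valid for all $d\ge1$.

\begin{lemma}\label{first}
Let $0<\gamma\le1/(100k)$ and $0<\tau\le1$, and let $\omega\ge0$ be smooth and supported in $K$. Then
\[
\int\omega(t)\frac{N_t^*(P;\tau)}{2\tau P^{s-k}}\,dt\le\int\omega(t)J(\lam(t))\,dt+O(P^{-c}).
\]
\end{lemma}

\begin{proof}
Put $r=\tau P^{-k}$. Let $\zeta:\R^d\to[0,1]$ be smooth, zero near the origin, and equal to $1$ outside the unit ball. For $\x\ne0$ in $\Z^s\cap PI^s$, write $u(\x)=bv$ with $b=(|\x|_\infty/P)^k$, and put $a(t)=\omega(t)\zeta(P^{2\gamma}\nabla\varphi_v(t))$. Then $a=\omega$ wherever $\x$ is transversal. The integral on the left is therefore at most
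\begin{equation}\label{firstsum}
P^{-s}\sum_{\x\ne0}\int a(t)\chi_r(b\varphi_v(t))\,dt .
\end{equation}

Let $m$ be the image of $a(t)\,dt$ under $\varphi_v$, and put $Ta=-\operatorname{div}(a\nabla\varphi_v/|\nabla\varphi_v|^2)$. For smooth $h$ we have $\int a\,h'(\varphi_v)\,dt=\int(Ta)\,h(\varphi_v)\,dt$. Also $Ta\ll P^{4\gamma}$ and $T^2a\ll P^{8\gamma}$. So the first two derivatives of $m$ are measures of total variation $O(P^{8\gamma})$. As $m$ has compact support, it has a density with $m,m'\ll P^{8\gamma}$.

The integral in \eqref{firstsum} equals $b^{-1}(m*\chi_{r/b})(0)$. Replacing $r$ by $r_0$ therefore changes \eqref{firstsum} by
\[
\ll P^{8\gamma-s}\sum_{\x\ne0}b^{-1}\min(1,r_0/b)\le P^{8\gamma-s}r_0^{1/(2k)}\sum_{\x\ne0}\Big(\frac{|\x|_\infty}P\Big)^{-k-1/2}\ll P^{8\gamma-1/(6k)}.
\]
After this replacement we use $a\le\omega$. The number of $\x$ with $|F_{\lam(t)}(\x/P)|<r_0$ is at most $P^s$ times the volume of the set of $y\in(1+P^{-1})I^s$ with $|F_{\lam(t)}(y)|<r_0+O(P^{-1})$. By \eqref{holder}, this volume is $2r_0(J(\lam(t))+O(P^{-c}))$.
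\end{proof}

\section{The fine scales}\label{sec:fine}

We use the decoupling theorem of Bourgain, Demeter and Guth \cite{BDG} in the following form.

\begin{lemma}\label{dec}
Let $j\ge1$, $p\ge j(j+1)$, $C\ge1$ and $\eps_1>0$. Suppose that $f_1,\dots,f_L\in L^p(\R^j)$, and that $\widehat{f_i}$ is supported within distance $CL^{-j}$ of the arc $\{(v,v^2,\dots,v^j):(i-1)/L\le v\le i/L\}$. Then
\[
\Big\|\sum_if_i\Big\|_p^p\ll_{j,p,C,\eps_1}L^{p-1-j(j+1)/2+\eps_1}\sum_i\|f_i\|_p^p .
\]
\end{lemma}

For $p=j(j+1)$ this is the $\ell^2$ decoupling inequality, as formulated in \cite{GLYZ}, followed by H\"older's inequality. Larger $p$ follow by the usual interpolation with $p=\infty$. By Fubini's theorem, the same bound holds in higher dimensions when the Fourier supports lie in the inverse images of these sets under a surjective linear map.

Fix $D\ge1$. For $z=(z_0,\dots,z_D)\in\R^{D+1}$, put $p_z(v)=z_0+z_1v+\cdots+z_Dv^D$. In the next two lemmas, $g$ is any measurable function on $[0,1]\times\R$ with $|g|\le1$, and the implicit constants do not depend on $g$.

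\begin{lemma}\label{smoothing}
Let $p=D(D+1)$ and $\eps_1>0$. There is an integer $L=L(D,\eps_1)$ with the following property. If $R\ge1$ and each $g(v,\cdot)$ is continuous with Fourier transform supported in $[R,(1+L^{-D})R]$, then
\[
\int_{[-2,2]^{D+1}}\Big|\int_0^1g(v,p_z(v))\,dv\Big|^pdz\ll R^{-D+\eps_1}.
\]
\end{lemma}

\begin{proof}
Let $\Psi$ be a Schwartz function with $|\Psi|\ge1$ on $[-2,2]^{D+1}$ and with $\widehat\Psi$ supported in the unit ball. For an interval $V\subseteq[0,1]$, put
\[
f_V(z)=\Psi(z)\int_Vg(v,p_z(v))\,dv .
\]
Then $\|f_V\|_p\ll|V|$, and $\widehat{f_V}$ is supported on points
\begin{equation}\label{freq}
\beta=\alpha(1,v,\dots,v^D)+O(1),\qquad v\in V,\quad R\le\alpha\le(1+L^{-D})R.
\end{equation}

Let $N=\lfloor\log R/\log L\rfloor$. For $1\le m\le N$, put $j=j_m=\min(D,\lfloor N/m\rfloor)$. Consider $V=[a,a+h]$ with $h=L^{1-m}$. Since $L^{mj}\le R$, we have $R^{-1}h^{-j}\le L^{-j}$. At a point \eqref{freq} it follows that
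\[
R^{-1}h^{-i}\sum_{l=0}^i\binom il(-a)^{i-l}\beta_l=\Big(\frac{v-a}h\Big)^i+O_D(L^{-j})\qquad(1\le i\le j).
\]
The linear forms on the left are independent. Dividing $V$ into $L$ equal intervals $V'$, we obtain from Lemma \ref{dec} that
\[
\|f_V\|_p^p\le L^{p-1-j_m(j_m+1)/2+\eps_1}\sum_{V'}\|f_{V'}\|_p^p,
\]
provided that $L$ is large in terms of $D$ and $\eps_1$. We apply this for $m=1,\dots,N$, and note that
\[
\sum_{m=1}^N\frac{j_m(j_m+1)}2=\sum_{i=1}^Di\Big\lfloor\frac Ni\Big\rfloor\ge DN-D^2 .
\]
At the end there are $L^N$ intervals, each contributing $O(L^{-Np})$. Hence
\[
\|f_{[0,1]}\|_p^p\ll L^{N(p-1+\eps_1)-DN+D^2}L^{N-Np}\ll R^{-D+\eps_1}.\qedhere
\]
\end{proof}

The average of $g$ over the strip of half-width $w$ about the graph of $p_z$ is
\[
\mathcal A_w(z)=\int_0^1\!\!\int_{\R}g(v,y)\chi_w(y-p_z(v))\,dy\,dv .
\]

\begin{lemma}\label{large}
Let $\eps_2>0$. There is $c_1=c_1(D,\eps_2)>0$ with the following property. For a power of two $R\ge1$, let $E(R)$ be the set of $z$ such that
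\[
|\mathcal A_w(z)-\mathcal A_{w'}(z)|>R^{-c_1}\quad\text{for some }w,w'\in[1/R,2/R].
\]
Then the part of $E(R)$ in any unit cube is covered by $O(R^{1+\eps_2})$ cubes of side $1/R$.
\end{lemma}

\begin{proof}
Replacing $g(v,y)$ by $g(v,y+p_{z'}(v))$, we may take the unit cube to be $[0,1]^{D+1}$. We may also suppose that $R$ is large. Put $\kappa=R^{-2c_1}$, and let $M$ be the number of cubes of the grid $R^{-1}\Z^{D+1}$ which meet this part of $E(R)$.

For $w\asymp1/R$, the function $\mathcal A_w(z)$ has Lipschitz constant $O(R)$ in $(z,w)$. Restrict $w,w'$ to a net of spacing $\kappa/R$. There are $O(\kappa^{-2})$ pairs, and for one of them the inequality $|\mathcal A_w-\mathcal A_{w'}|>\frac12R^{-c_1}$ holds on a subset of $[-2,2]^{D+1}$ of measure
\begin{equation}\label{lowmeas}
\gg\kappa^2M(\kappa/R)^{D+1}.
\end{equation}

Put $\psi=\chi_w-\chi_{w'}$. Take $L$ from Lemma \ref{smoothing} with $\eps_1=\min(1,\eps_2/2)$, and put $q=(1+L^{-D})^{1/2}$. Let $\zeta$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-q,q]$. Define $k_T$ by $\widehat{k_T}(\alpha)=\zeta(\alpha/T)$. The function $\psi$ has total variation $O(R)$, has mean zero, and is supported in $[-2/R,2/R]$. Therefore
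\[
\|\psi-\psi*k_T\|_1\ll R/T,\qquad\|\psi*k_T\|_1\ll T/R .
\]
Let $T_i=q^i\kappa R$. Up to an error $O(\kappa)$ in $L^1$, the function $\psi$ is the sum of $O(\log R)$ terms $\psi*(k_{T_{i+1}}-k_{T_i})$ with $i\ge0$. Each term splits into two functions of $L^1$ norm $O(1)$, with Fourier transforms supported in $\pm[T_i,q^2T_i]$.

We convolve $g(v,\cdot)$ with these functions and apply Lemma \ref{smoothing}, after conjugation if the sign is negative. This gives $\mathcal A_w-\mathcal A_{w'}=f+O(\kappa)$, where
\[
\int_{[-2,2]^{D+1}}|f|^p\ll(\log R)^p(\kappa R)^{-D+\eps_1}.
\]
Comparison with \eqref{lowmeas} yields $M\ll R^{1+\eps_1+c_1p}\kappa^{-2D-3}(\log R)^p$. This is $O(R^{1+\eps_2})$ when $c_1$ is small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fine}]
We freeze $t_3,\dots,t_d$. All estimates will be uniform in these variables, so we write as if $d=2$. Put $\ell=P^{-\eta/(10n)}$, and fix $D\ge n$ with $\ell^{(D-1)/2}\le P^{-A-1}$. Take $c_1$ from Lemma \ref{large} with $\eps_2=\eta/(10A)$. Choose $c_0$ so small that
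\begin{equation}\label{rho}
\rho^{6n^2}\ge\ell,\qquad\rho^{3(D+1)}\ge P^{-\eta/10},\qquad\rho^4\ge P^{-c_1/4}.
\end{equation}

Cover $K$ by $O(\ell^{-2})$ squares $Q=a+[0,\ell]^2$ of a grid. Let $\mathcal U_Q$ be the set of $u$ in the support of $\mu$ for which $|\varphi_u(t)|<r_0$ and $|G(t,u)|\ge2\rho$ at some $t\in Q$. For such $u$ we have $\varphi_u\ll\ell$ on $Q$. Within distance $O(\ell/\rho)$ of $Q$ we also have $|G(\cdot,u)|\ge\rho$, and hence $|\partial_2\varphi_u|\gg\rho$. Put $b_u=|\partial_2\varphi_u(a)|$, so that $\rho\ll b_u\ll1$.

On a vertical segment, the set where $\varphi_u\ll\ell$ and $|\partial_2\varphi_u|\gg\rho$ has measure $O(\ell\rho^{-2})$. To see this, cut the segment into $O(1/\rho)$ intervals whose length is a small multiple of $\rho$; each contributes $O(\ell/\rho)$. Consequently, for every $u$,
\begin{equation}\label{fewQ}
\#\{Q:\ u\in\mathcal U_Q\}\ll\ell^{-1}\rho^{-2}.
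\end{equation}

\medskip\noindent\textbf{Step 1. Reduction to polynomial strips.}
The map $\Lambda$ extends holomorphically to a fixed complex neighbourhood of $K$. Let $u\in\mathcal U_Q$. For complex $\theta,y$ with $|\theta-a_1|\le\rho^3$ and $|y-a_2|=\rho^{3/2}$, we have
\[
\varphi_u(\theta,y)=\partial_2\varphi_u(a)(y-a_2)+O(\rho^3).
\]
By Rouch\'e's theorem, $\varphi_u(\theta,\cdot)$ has exactly one zero $f_u(\theta)$ with $|f_u(\theta)-a_2|<\rho^{3/2}$. It is holomorphic in $\theta$, and real for real $\theta$. The mean value theorem gives $f_u(\theta)-a_2\ll\ell/\rho$ on $[a_1,a_1+\ell]$.

Put $h_u(v)=(f_u(a_1+\ell v)-a_2)/\ell$. Its constant term is $O(1/\rho)$. By Cauchy's estimate and \eqref{rho}, its $j$-th Taylor coefficient has modulus at most $\ell^{j-1}\rho^{-3j}\le\rho^{-3}\ell^{(j-1)/2}$ for $j\ge1$. Let $z(u)$ consist of the coefficients up to degree $D$. Then
\begin{equation}\label{taylor}
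z(u)\ll\rho^{-3},\qquad h_u(v)=p_{z(u)}(v)+O(P^{-A-1})\quad(0\le v\le1).
\end{equation}

Write $t\in Q$ as $a+\ell(v,y)$. By the mean value theorem again,
\[
|\varphi_u(t)|=\ell b_u|y-h_u(v)|\big(1+O(\ell\rho^{-2})\big).
\]
Put $\kappa=\ell^{1/2}$, $w_u=(1-\kappa)r/(\ell b_u)$ and $w'_u=(1+\kappa)r_0/(\ell b_u)$. For large $P$ we have $2r\le w_u\le w'_u\le P^{-1/4}$, and
\begin{align*}
\chi_r(\varphi_u(t))&\ge(1-\kappa)(\ell b_u)^{-1}\chi_{w_u}\big(y-p_{z(u)}(v)\big),\\
\chi_{r_0}(\varphi_u(t))&\le(1+\kappa)(\ell b_u)^{-1}\chi_{w'_u}\big(y-p_{z(u)}(v)\big).
\end{align*}
Let $g(v,y)$ be the indicator function of the set of $t\in Q\cap K$ where $\cD_{r_0}^{2\rho}(t)>\cD_r^\rho(t)$. On $Q$, only elements of $\mathcal U_Q$ contribute to $\cD_{r_0}^{2\rho}$, and all of them satisfy the condition on $G$ in $\cD_r^\rho$. Thus
\begin{equation}\label{dual}
\int_{Q\cap K}\big(\cD_{r_0}^{2\rho}-\cD_r^\rho\big)_+dt\ll\frac\ell\rho\int_{\mathcal U_Q}\Big(\big|\mathcal A_{w'_u}(z(u))-\mathcal A_{w_u}(z(u))\big|+\kappa\Big)d\mu(u).
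\end{equation}

\medskip\noindent\textbf{Step 2. The curve determines the direction of $u$.}
Let $P^{1/4}\le R\le1/r$, and let $u,u'\in\mathcal U_Q$ satisfy $|z(u)-z(u')|_\infty\le1/R$. We claim that
\begin{equation}\label{sep}
\dist(u',\R u)\le R^{-1}\ell^{-n}.
\end{equation}
Put $\Gamma(\theta)=\Lambda(\theta,f_u(\theta))$. Since $\varphi_{u'}$ vanishes on the graph of $f_{u'}$, it follows from \eqref{taylor} that $u'\cdot\Gamma(a_1+\ell v)\ll1/R$ for $0\le v\le1$. This function of $v$ is holomorphic and bounded for $|v|\le\ell^{-1/2}$. Its Taylor polynomial of degree $D$ is therefore $O(1/R)$ on $[0,1]$, and so are the coefficients of that polynomial. Hence
\[
u'\cdot\Gamma^{(j)}(a_1)\ll R^{-1}\ell^{-j}\qquad(0\le j\le n-2).
\]
These $n-1$ vectors $\Gamma^{(j)}(a_1)$ lie in $u^\perp$ and have lengths $O(\rho^{-3j})$. By \eqref{Gcurve}, they span a parallelepiped of volume $\gg\rho^{1/2}$. Cramer's rule shows that the projection of $u'$ to $u^\perp$ has length $O(R^{-1}\ell^{2-n}\rho^{-2n^2})$. By \eqref{rho}, this proves \eqref{sep}.

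\medskip\noindent\textbf{Step 3. Conclusion.}
Call $u\in\mathcal U_Q$ exceptional if $z(u)\in E(R)$ for some power of two with $P^{1/4}\le R\le1/r$. For one such $R$, Lemma \ref{large} and \eqref{taylor} place these points $z(u)$ in $O(\rho^{-3(D+1)}R^{1+\eps_2})$ disjoint cubes of side $1/R$. By \eqref{sep} and \eqref{spacing}, the squares of the corresponding masses have sum at most $R^{-1}\ell^{-n}P^{-\eta}$. By Cauchy's inequality, their total mass is
\[
\ll\big(\rho^{-3(D+1)}R^{\eps_2}\ell^{-n}P^{-\eta}\big)^{1/2}\le P^{-7\eta/20}.
\]
Summed over $R$ and $Q$, the exceptional $u$ contribute $O(\ell^{-1}\rho^{-1}P^{-7\eta/20}\log P)=O(\rho)$ to \eqref{dual}.

If $u$ is not exceptional, we pass from $w_u$ to $w'_u$ through the dyadic intervals $[1/R,2/R]$. The integrand in \eqref{dual} is then $O(P^{-c_1/4}+\kappa)=O(\rho^4)$. By \eqref{fewQ}, these $u$ contribute $O(\rho)$ in total.
\end{proof}

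It remains to verify \eqref{spacing}. Besides \eqref{mu}, we shall need, for $2\le m\le s$, the measure
\begin{equation}\label{mu2}
P^{-m}\sum_{\substack{\x\in\Z^m\cap PI^m\\|x_1|,\dots,|x_m|\ge\sigma P}}\delta_{((x_1/P)^k,\dots,(x_m/P)^k,1)}
\end{equation}
on $[-1,1]^{m+1}$.

\begin{lemma}\label{arith}
Let $\mu$ be the measure \eqref{mu}, with $m=s$, or the measure \eqref{mu2}. For $P^{-m+\eps}\le w\le P^{-1/8}$, the left side of \eqref{spacing} is $O(wP^{-\eps/2})$.
\end{lemma}

\begin{proof}
If $\dist(u',\R u)\le w$, then $|u_i'u_j-u_j'u_i|\le2w$ for all $i,j$. For \eqref{mu2} this gives $|x_i|-|x_i'|\ll w\sigma^{-k}P$ for every $i$. The mass of such pairs is $O(\sigma^{-km}(P^{-m}+w^m))$.

For \eqref{mu} it gives
\[
\big||x_i'x_1|-|x_1'x_i|\big|\le W\quad(2\le i\le s),\qquad W\ll w\sigma^{2-2k}P^2 .
\]
Fix $x_1,x_1'$, with greatest common divisor $q$. The difference $|x_i'x_1|-|x_1'x_i|$ takes $O(1+W/q)$ values, and each arises from $O(Pq/|x_1|)=O(q/\sigma)$ pairs $(x_i,x_i')$. Since $s\ge3$, the number of pairs $(\x,\x')$ is
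\[
\ll\sum_{q\le P}\frac{P^2}{q^2}\Big(\frac{q+W}\sigma\Big)^{s-1}\ll\sigma^{1-s}(P^s+P^2W^{s-1}).
\]
In both cases the mass is $O(\sigma^{-2ks}(P^{-m}+w^2))$. Finally, $\sigma^{-2ks}=P^{\eps/2}$ and $P^{-m}+w^2\le2wP^{-\eps}$.
\end{proof}

\section{Proof of Theorems \ref{thmS} and \ref{thmP}}\label{sec:S}

\begin{proof}[Proof of Theorem \ref{thmS}]
Let $c_0$ be given by Lemma \ref{fine} with $n=A=s$ and $\eta=\eps/4$. Put
\[
\gamma=\min\big(2c_0,1/(100k)\big),\qquad\rho=P^{-\gamma/2}.
\]
Let $P^{k-s+\eps}\le\tau\le1$, and write $r=\tau P^{-k}$ and $\mathcal N(t)=N_t^*(P;\tau)/(2\tau P^{s-k})$.

A vector $\x$ counted in $\cD_r^\rho(t)$ has $|\nabla_tF_{\lam(t)}(\x)|\gg P^{k-\gamma/2}$, and so is transversal. Thus $\mathcal N\ge\cD_r^\rho$. Lemmas \ref{coarse}, \ref{fine} and \ref{arith} give
\[
\int_K\big(J(\lam(t))-\mathcal N(t)\big)_+dt\ll P^{-c}.
\]
Let $K_0$ be a compact box in the interior of $K$, and choose $\omega$ in Lemma \ref{first} equal to $1$ on $K_0$. Integrating the identity $|\mathcal N-J|=(\mathcal N-J)+2(J-\mathcal N)_+$ against $\omega$, we obtain
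\begin{equation}\label{L1}
\int_{K_0}|\mathcal N(t)-J(\lam(t))|\,dt\ll P^{-c}.
\end{equation}
After halving $c$, it follows that for each pair $(P,\tau)$ we have $|\mathcal N-J|\le P^{-c}$ outside a subset of $K_0$ of measure $O(P^{-c})$.

We now make this uniform. Put $P_j=j^{4/c}$, and for $P=P_j$ let $\tau$ run over the numbers $(1+1/j)^{-l}$, $l\ge0$, in the permitted range. There are $O(j\log j)$ of them, so the exceptional sets belonging to $P_j$ have total measure $O(j^{-3}\log j)$. By the Borel--Cantelli lemma, almost every $t\in K_0$ lies in only finitely many of these sets.

Let $P_j\le P<P_{j+1}$ and $P^{k-s+2\eps}\le\tau\le1$. The function $N^*_t$ is non-decreasing in both arguments. So $N^*_t(P;\tau)$ lies between its values at two of the chosen pairs, whose coordinates differ from $(P,\tau)$ by factors $1+O(P^{-c/4})$. Hence, for almost all $t\in K_0$,
\[
N_t^*(P;\tau)=2\tau P^{s-k}\big(J(\lam(t))+O(P^{-c/4})\big)
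\]
for all large $P$. Countably many boxes $K_0$ cover $U\setminus Z$. Since $\eps$ is arbitrary, \eqref{mainS} follows.

The regular points form an open set. On a compact subset of it, homogeneity gives $|F_{\lam(t)}(\x)|+|\nabla_tF_{\lam(t)}(\x)|\gg|\x|_\infty^k$ for $\x\in PI^s$. All sufficiently large solutions are then transversal, and
\begin{equation}\label{reg}
N_{\lam(t)}(P;\tau)=N_t^*(P;\tau)+O(1).
\end{equation}
As $\tau P^{s-k}\ge P^\eps$, the last assertion follows on decreasing $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmP}]
Restrict the sum \eqref{mu} to vectors of primes, and multiply it by $(\log P)^s$. The new measure has mass $O(1)$. By Lemma \ref{arith}, it still satisfies \eqref{spacing} with $\eta=\eps/4$.

By Huxley's theorem \cite{Hu}, the interval $(x,x+y]$ contains $(1+o(1))y/\log x$ primes when $x^{0.59}\le y\le x$. So each cube used at the end of the proof of Lemma \ref{coarse} carries mass at least $1-o(1)$ times its volume. Therefore $\cD_{r_0}^{2\rho}\ge J-o(1)$ uniformly on $K$. By Lemma \ref{fine}, we have $\cD_r^\rho\ge J-o(1)$ outside a set of measure $O(\rho^{1/2})$. The number of prime solutions is at least $2\tau P^{s-k}(\log P)^{-s}\cD_r^\rho(t)$, and is non-decreasing in $P$ and $\tau$. The Borel--Cantelli argument above completes the proof.
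\end{proof}

\section{Proof of Theorem \ref{thmC}}\label{sec:C}

On a curve, the target serves as the second parameter. For $S\subseteq\{1,\dots,s\}$ with $m$ elements and $t\in K$, let $\mu_S$ be the measure on $\R$ which gives mass $P^{-m}$ to $\sum_{i\in S}\lambda_i(t)(x_i/P)^k$ for each $\x\in\Z^m\cap PI^m$. Apart from a total mass $O(1/P)$, it is obtained from $\nu_S$ by moving mass through distances $O(1/P)$.

\begin{lemma}\label{target}
Let $m\ge2$ and $P^{-m+\eps}\le r\le r_0$. Then, for some $c=c(k,s,\eps)>0$,
\[
\int_K\|\mu_S*\chi_r-\nu_S\|_1\,dt\ll P^{-c}.
\]
\end{lemma}

\begin{proof}
We apply Lemma \ref{fine} with $n=m+1$, the measure \eqref{mu2}, and
\[
\Lambda(t_1,y,t_2,\dots,t_d)=\big((\lambda_i(t))_{i\in S},\,-y\big),
\]
where $y$ runs over a large fixed interval. The second parameter is now $y$, and $\partial_y\varphi_u=-1$. On functions independent of $y$, the field $X_u$ acts as $-\partial/\partial t_1$. Hence $|G|$ is at least the square of the Wronskian in Lemma \ref{prep}(a), and the conditions on $G$ are void for large $P$.

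It follows that $\cD_r^\rho=\mu'_S*\chi_r(y)$ and $\cD_{r_0}^{2\rho}=\mu'_S*\chi_{r_0}(y)$, where $\mu_S'$ is the part of $\mu_S$ with all $|x_i|\ge\sigma P$. These two functions of $y$ have the same integral, and $\mu_S-\mu_S'$ has mass $O(\sigma)$. Lemmas \ref{fine} and \ref{arith} therefore give
\[
\int_K\|\mu_S*\chi_r-\mu_S*\chi_{r_0}\|_1\,dt\ll P^{-c}.
\]
Finally, $\|(\mu_S-\nu_S)*\chi_{r_0}\|_1\ll(Pr_0)^{-1}$, and $\|\nu_S*\chi_{r_0}-\nu_S\|_1\ll r_0^{1/k}$ by \eqref{nu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Put $r=\tau P^{-k}$. We first fix $P$ and $\tau$. With $S=\{1,\dots,s\}$, we have
\begin{equation}\label{Nconv}
N_{\lam(t)}(P;\tau,\xi)=2\tau P^{s-k}(\mu_S*\chi_r)(\xi P^{-k}).
\end{equation}
For $P^{-1/2}\le\tau\le1$, Lemma \ref{target} with $\eps=1/8$ shows that the integral in (i) is $O(\tau P^{s-c})$ outside a subset of $K$ of measure $O(P^{-c})$.

Now let $s>2k$. Split $S$ into a set $A$ with $k$ elements and a set $B$ with $s-k>k$ elements, so that $\mu_S=\mu_A*\mu_B$. Choose $0<\theta\le1/8$ such that Lemma \ref{target} holds for $B$ with $\eps=1/8$ and $c=10\theta$. Suppose that $P^{-\theta}\le\tau\le1$, and put $\kappa=P^{-\theta}$ and $r'=P^{-k+\theta}$. We apply Lemma \ref{target} to $B$, and also to $A$ with $\eps=\theta$. Outside a subset of $K$ of measure $O(P^{-c})$, we then have
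\begin{equation}\label{AB}
\|\mu_B*\chi_{(1-\kappa)r}-\nu_B\|_1\le P^{-5\theta},\qquad\|\mu_A*\chi_{r'}-\nu_A\|_1\le P^{-c}.
\end{equation}

Fix such a $t$, and put $f=(\nu_B-\mu_B*\chi_{(1-\kappa)r})_+$. Then $\|f\|_1\le P^{-5\theta}$, and $f\ll1$ by \eqref{holder}. Since $\chi_r\ge(1-\kappa)\chi_{\kappa r}*\chi_{(1-\kappa)r}$, we have at every point
\begin{equation}\label{split}
\mu_S*\chi_r\ge(1-\kappa)\,\mu_A*\chi_{\kappa r}*(\nu_B-f).
\end{equation}
By \eqref{holder}, we have $\mu_A*\chi_{\kappa r}*\nu_B=\nu_A*\nu_B+O(P^{-1/(2k)})$, and $\nu_A*\nu_B=J(\lam(t),\cdot)$.

To treat $f$, divide $\R$ into half-open intervals of length $r'$. Let $H$ be the union of those with $\mu_A$-mass greater than $P^\theta r'$, so that $|H|\ll P^{-\theta}$. On any interval $V$ of the division we have $\mu_A*\chi_{r'}\ge\mu_A(V)/(2r')$. By \eqref{AB} and \eqref{nu},
\[
\mu_A(H)\le2\int_H\mu_A*\chi_{r'}\le2P^{-c}+2\nu_A(H)\ll P^{-c}+P^{-\theta/k}.
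\]
The convolution of $\chi_{\kappa r}$ with the part of $\mu_A$ outside $H$ is $O(P^\theta r'/(\kappa r))=O(P^{4\theta})$. Hence
\[
\mu_A*\chi_{\kappa r}*f\ll\mu_A(H)\|f\|_\infty+P^{4\theta}\|f\|_1\ll P^{-c}.
\]
By \eqref{Nconv} and \eqref{split}, we conclude that for every real $\xi$,
\begin{equation}\label{lowerC}
N_{\lam(t)}(P;\tau,\xi)\ge2\tau P^{s-k}\big(J(\lam(t),\xi P^{-k})-O(P^{-c})\big).
\end{equation}

Suppose next that $K$ consists of regular points, and take $\gamma=1/(100k)$. As $J$ is bounded on $K$, it follows from \eqref{lowerC} and \eqref{reg} that $\int_K(J-\mathcal N)_+\,dt\ll P^{-c}$. Lemma \ref{first} gives \eqref{L1} as before, and by \eqref{reg} the same estimate holds for $N_{\lam(t)}$.

Each assertion has now been proved for a fixed pair $(P,\tau)$, outside a set of measure $O(P^{-c})$ which does not depend on $\xi$. We apply the Borel--Cantelli lemma to the pairs chosen in Section \ref{sec:S}, restricted to $\tau\ge P^{-\theta}$. Passing from $(P,\tau)$ to a neighbouring chosen pair changes the main term by $O(\tau P^{s-k-c/(8k)})$, by \eqref{holder}, and the main term vanishes unless $\xi\ll P^k$. Part (ii) follows because $N_{\lam(t)}(P;\tau,\xi)$ is non-decreasing in $P$ and $\tau$. For part (i) we also use the identity
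\[
\int_{\R}N_{\lam(t)}(P;\tau,\xi)\,d\xi=2\tau\,\#(\Z^s\cap PI^s).
\]
Together with monotonicity, it shows that the same passage changes $N_{\lam(t)}(P;\tau,\cdot)$ by $O(\tau P^{s-c/4})$ in $L^1$. The theorem follows for any sufficiently small $\delta>0$.
\end{proof}

\end{document}
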